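\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\oK}{\overline{K}}
\newcommand{\oJ}{\overline{J}}
\newcommand{\tg}{t_\mathrm{g}}
\newcommand{\tf}{t_\mathrm{f}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theorem}[lem]{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{hyp}{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}[lem]{Remark}

\title{Bilinear Coagulation Equations Beyond Gelation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study coagulation equations whose total merge rate is additive in each particle, such as $\pi(x)\cdot A\pi(y)$. We prove that the Smoluchowski equation, as well as the Flory equation, has a unique solution for all time whenever the total initial coagulation rate is finite. There is no condition on the symmetry or higher moments of the data, or on the rank or signature of the kernel, and an example shows that uniqueness can fail if the total rate is infinite. For irreducible kernels of finite rank, we show that the Smoluchowski solution is critical at every time after gelation, find the dynamics of the gel, and determine exactly when a transition at a positive time is of first order. Both solutions are obtained as hydrodynamic limits under a first moment condition.
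\end{abstract}

\section{Introduction and Main Results}

When large particles coagulate quickly, part of the mass escapes to infinity in finite time and forms a \emph{gel}. There are two classical ways to continue the evolution. In the Flory equation the gel goes on absorbing finite particles, while in the Smoluchowski equation it is inert.

Heydecker and Patterson \cite{HP} studied this problem for \emph{bilinear} kernels, whose total rate is $\pi(x)\cdot A\pi(y)$ for a vector $\pi$ of conserved quantities. Their main theorem gives the well-posedness of the Flory equation and a five-part description of its phase transition. It assumes finite third moments, irreducibility, a reflection symmetry of the data and a matching block form for $A$. For the Smoluchowski equation, their results end at the gelation time.

The two equations differ in difficulty. For a bilinear kernel, the Flory equation removes a particle at a rate fixed by the initial data. In the Smoluchowski equation this rate depends on the composition of the surviving matter, which is unknown after gelation. For the multiplicative kernel the unknown is a scalar and can be found by the method of characteristics \cite{NZ}. In general it is a vector, or a function, constrained to move along a critical surface.

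We extend the theorem of \cite{HP} to both equations, on the whole time axis, and remove its symmetry, sign and moment hypotheses. The main new result is the uniqueness of the Smoluchowski solution after gelation. It follows from an explicit Lyapunov functional for pairs of solutions, which needs neither finite rank nor irreducibility, and which applies even if gelation is instantaneous.

\subsection{Definitions}

Let $S$ be a measurable space. Let $K(x,y,dz)$ be a finite kernel, symmetric in $x$ and $y$, describing coagulation, and let $J(x,dz)$ be a finite kernel describing internal changes of a particle. Write $\oK(x,y)$ and $\oJ(x)$ for their total masses.

\begin{defn}
A measurable $f:S\to\RR$ is \emph{additive} if, for all $x,y\in S$,
\[
f=f(x)+f(y)\quad K(x,y,\cdot)\text{-a.e.};\qquad f=f(x)\quad J(x,\cdot)\text{-a.e.}
\]
The system $(S,K,J)$ is \emph{bilinear} if $\oK(\cdot,y)$ is additive for every $y$. It has \emph{finite rank} if $\oK(x,y)=\pi(x)\cdot A\pi(y)$ for a real symmetric matrix $A$ and additive functions $\pi=(\pi_1,\dots,\pi_d)$.
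\end{defn}

The systems of \cite{HP} have finite rank. Any symmetric function $k\ge0$ on a space of types generates a \emph{free} bilinear system. Its particles are finite nonempty multisets of types, merging is union, $J=0$, and $\oK(x,y)=\sum_{v\in x,\,v'\in y}k(v,v')$.

Fix a bilinear system and a finite measure $\mu_0$ on $S$. We abbreviate $\la f,\mu_0\ra$ to $\la f\ra$, and `a.e.' refers to $\mu_0$ or $\mu_0\otimes\mu_0$. Put
\[
\oK\mu(x)=\int_S\oK(x,y)\mu(dy);\qquad Tf=\oK(f\mu_0);\qquad s=T1 .
\]
Thus $s(x)$ is the initial rate at which $x$ coagulates. For $w:S\to(0,1]$, write $T_wf=T(wf)$ and $(f,f')_w=\la ff'w\ra$. The norm of $T_w$ on $L^2(w\mu_0)$ is
\begin{equation}\label{eq:r}
r(w)=\sup\left\{\la f\sqrt w\,T(f'\sqrt w)\ra:\ f,f'\ge0,\ \la f^2\ra=\la f'^2\ra=1\right\}\in[0,\infty],
\end{equation}
and we write $\|T\|=r(1)$. The map $r$ is monotone and, by Fatou's lemma, lower semicontinuous under pointwise convergence.

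\paragraph{Stochastic Particle Systems.} In the \emph{stochastic coagulant}, each unordered pair of particles $x,y$ merges into $dz$ at rate $K(x,y,dz)/N$, and each particle $x$ jumps to $dz$ at rate $J(x,dz)$. Suppose that an additive function $\pi_0$ counts the initial particles contained in a particle. The \emph{frozen coagulant} with threshold $\xi_N$ has the same dynamics, except that a particle is removed as soon as $\pi_0\ge\xi_N$. (Pairs merge at rate $2K/N$ in \cite{HP}, so some formulae there differ from ours by a factor $2$.)

\paragraph{Limiting Kinetic Equations.} Set
\[
Q(\mu,\mu')=\frac12\int_{S^2}K(x,y,\cdot)\mu(dx)\mu'(dy);\qquad \mathcal Jf(x)=\int_S(f(z)-f(x))J(x,dz).
\]
Both equations have the weak form
\begin{equation}\label{eq:E}
\la f,\mu_t\ra=\la f,\mu_0\ra+\int_0^t\Big\{\la f,Q(\mu_u,\mu_u)\ra+\la\mathcal Jf-\kappa_uf,\mu_u\ra\Big\}du .
\end{equation}
The Smoluchowski and Flory equations correspond respectively to the loss rates
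\begin{gather}
\kappa_u=\oK\mu_u;\tag{Sm}\label{Sm}\\
\kappa_u=\oK\mu_u+\oK(\mu_0-\mu_u)=s.\tag{Fl}\label{Fl}
\end{gather}
Appendix \ref{app:weak} specifies the test functions and the notion of solution. The \emph{gel data} are $g_t(f)=\la f,\mu_0-\mu_t\ra$, for additive $f\in L^1(\mu_0)$. We describe them through the proportion $w_t(x)$ of initial particles of type $x$ which lie outside the gel at time $t$.

\begin{defn}
A \emph{profile} is a measurable function $w_t(x)\in(0,1]$, non-increasing in $t$, with $w_0=1$, such that for $t>0$
\begin{equation}\label{eq:P}
w_t=\exp(-b_t+tTw_t);\qquad t\,r(w_t)\le1 .
\end{equation}
Here $b_t=\int_0^tTw_u\,du$ in the case of \eqref{Sm}, and $b_t=ts$ in the case of \eqref{Fl}.
\end{defn}

\subsection{Statement of Results}

\begin{hyp} We use the following conditions.
\begin{enumerate}[label=(A\arabic*.)]
\item There is an additive $\varphi:S\to[0,\infty)$ such that $s$ and $\oJ$ are bounded on each set $S_\xi=\{\varphi\le\xi\}$.
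\item The total initial rate satisfies $0<\la s\ra=\int\oK\,d(\mu_0\otimes\mu_0)<\infty$.
\item The kernel is irreducible: if $\oK=0$ a.e.\ on $B\times B^\mathrm c$, then $\mu_0(B)\mu_0(B^\mathrm c)=0$. Also, $\oK(x,y)\le Cs(x)s(y)$ a.e., for some constant $C$.
\end{enumerate}
\end{hyp}

Condition (A1.) is in force throughout, and serves to give the equations a meaning. When $J=0$ it says only that $s$ is finite, since we may take $\varphi=s$. \emph{In finite rank, (A1.) implies both $\la s\ra<\infty$ and the bound in (A3.)}; see Lemma \ref{lem:rank}.

\begin{thm}\label{thm:main}
Consider a bilinear system and a finite measure $\mu_0$ satisfying (A1.) and (A2.). Each of \eqref{Sm} and \eqref{Fl} has a unique global solution $(\mu_t)_{t\ge0}$ starting at $\mu_0$, and every local solution is a restriction of it. The following hold for both equations.

\medskip\noindent\textbf{1. Phase Transition.} Let $\tg=\|T\|^{-1}\in[0,\infty)$. For $t\le\tg$ we have $g_t=0$ and the two solutions agree, while $g_t(s)>0$ for $t>\tg$. In finite rank, $\tg>0$ if and only if $\la s^2\ra<\infty$; if moreover $\pi\in L^2(\mu_0)$, then $\|T\|$ is the spectral radius of $A\la\pi\pi^\top\ra$.

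\medskip\noindent\textbf{2. Representation of Gel Data.} Each equation has exactly one profile $w$, and
\[
g_t(f)=\la f(1-w_t)\ra
\]
for all additive $f\in L^1(\mu_0)$. The maps $t\mapsto w_t(x)$ and $t\mapsto g_t(f)$ are continuous.

\medskip\noindent For the remaining items, assume also (A3.). For $t>0$, the operator $T_{w_t}$ then has a unique eigenfunction $\psi_t>0$ with eigenvalue $r(w_t)$ and $\la\psi_t^2w_t\ra=1$.

\medskip\noindent\textbf{3. Behaviour of the Second Moment.} Let $\mathcal E(t)=\la s^2,\mu_t\ra$.
\begin{enumerate}[label=\roman*).]
\item $\mathcal E$ is finite, continuous and non-decreasing on $[0,\tg)$, and $\mathcal E(t)\to\mathcal E(\tg)=\infty$ as $t\to\tg$.
\item For \eqref{Fl}, $t\,r(w_t)<1$ for all $t>\tg$, and $\mathcal E$ is finite and continuous on $(\tg,\infty)$.
\item For \eqref{Sm}, $t\,r(w_t)=1$ and $\mathcal E(t)=\infty$ for all $t>\tg$.
\end{enumerate}
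The assertions of finiteness, continuity and monotonicity also hold for $\la ff',\mu_t\ra$, for any nonnegative additive $f,f'\in L^2(\mu_0)$.

\medskip\noindent\textbf{4. Gel Dynamics.} For additive $f\in L^1(\mu_0)$, the map $t\mapsto g_t(f)$ is differentiable on $(\tg,\infty)$, with
\begin{equation}\label{eq:dyn}
\frac{d}{dt}g_t(f)=\frac{\la f\psi_tw_t\ra}{t\la\psi_t^3w_t\ra}\quad\text{for \eqref{Sm}};\qquad
\frac{d}{dt}g_t(f)=\la f\,\oK(\mu_0-\mu_t),\mu_t\ra\quad\text{for \eqref{Fl}}.
\end{equation}

\medskip\noindent\textbf{5. Order of the Phase Transition.} Suppose $\tg>0$, and write $\psi=\psi_{\tg}$. For additive $f\in L^2(\mu_0)$, the right-derivative of $g_t(f)$ at $\tg$ exists and equals
\begin{equation}\label{eq:slope}
\frac{\la f\psi\ra}{\tg\la\psi^3\ra}\quad\text{for \eqref{Sm}};\qquad \frac{2\la f\psi\ra}{\tg\la\psi^3\ra}\quad\text{for \eqref{Fl}},
\end{equation}
where $1/\infty=0$. For $f\ge0$ with $\la f\ra>0$, it is positive if and only if $\la s^3\ra<\infty$. This is therefore the exact condition for a first order transition in the sense of \cite{HP}.
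\end{thm}

As an illustration, take the free system on two types with $k(1,2)=1$ and $k(1,1)=k(2,2)=0$, started from singletons. Let $m_i(t)$ be the mass of type $i$ outside the gel. For \eqref{Sm}, items 3 and 4 say that after gelation $m_1m_2=t^{-2}$ and $\sqrt{m_1}-\sqrt{m_2}$ is constant. Unless the initial masses agree, a positive mass therefore never gels.

The integrability in (A2.) cannot be removed.

\begin{thm}\label{thm:counter}
There exist a free bilinear system on countably many types and a probability measure $\mu_0$, satisfying (A1.) and $\la s^\gamma\ra<\infty$ for all $0<\gamma<1/200$, for which \eqref{Sm} has two distinct global solutions.
\end{thm}

We do not know which exponents $\gamma\in[1/200,1)$ suffice for uniqueness. For the laws of large numbers we need a topology.

\begin{hyp}\label{hyp:B} The particle systems satisfy the following.
\begin{enumerate}[label=(B\arabic*.)]
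\item $S$ is a metric space, $\varphi$ is continuous, each $S_\xi$ is compact, $\oK(x,y)\le C\varphi(x)\varphi(y)$ and $\oJ\le C\varphi$. For $f\in C_c(S)$, the functions $\int f(z)K(x,y,dz)$ and $\int f(z)J(x,dz)$ are continuous. There is a continuous additive $\pi_0:S\to\NN=\{1,2,\dots\}$ with $\pi_0\le\varphi$.
\item The initial particles $x_i$ have $\pi_0(x_i)=1$. In probability, $\mu_0^N=N^{-1}\sum_i\delta_{x_i}\to\mu_0$ vaguely and $\la\varphi,\mu^N_0\ra\to\la\varphi\ra<\infty$.
\end{enumerate}
\end{hyp}

\begin{thm}\label{thm:lln}
Suppose (A1.), (A2.) and Assumption \ref{hyp:B} hold, and let $f$ be continuous with $|f|\le C\varphi$.
\begin{enumerate}[label=\roman*).]
\item Let $\mu^N_t$ be the empirical measure, normalised by $N^{-1}$, of the frozen coagulant, where $\xi_N\to\infty$ and $\xi_N/N\to0$. Let $\mu_t$ solve \eqref{Sm}. Then $\sup_{t\le\tf}|\la f,\mu^N_t-\mu_t\ra|\to0$ in probability, for every $\tf<\infty$.
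\item Suppose the kernel is irreducible. Let $\check\mu^N_t$ be the normalised empirical measure of the stochastic coagulant, omitting one particle with maximal $\pi_0$. Let $\mu_t$ solve \eqref{Fl}. Then $\sup_{t\ge0}|\la f,\check\mu^N_t-\mu_t\ra|\to0$ in probability.
\end{enumerate}
\end{thm}

Taking $f$ additive, the data of the removed particles in i), and of the largest particle in ii), converge to $g_t(f)$ after division by $N$. The setting of \cite{HP} satisfies all of the hypotheses above, with irreducibility understood almost everywhere as in \cite{BJR}.

\subsection{Plan of the Paper}
\begin{enumerate}
\item Section \ref{sec:profiles} shows that solutions of either equation correspond to profiles.
\item Section \ref{sec:wp} proves that the profile exists and is unique, and deduces items 1 and 2 of Theorem \ref{thm:main}. The central step is Lemma \ref{lem:unique}.
\item Section \ref{sec:counter} constructs the example of Theorem \ref{thm:counter}.
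\item Sections \ref{sec:moments}, \ref{sec:dynamics} and \ref{sec:critical} prove items 3, 4 and 5 respectively.
\item Section \ref{sec:lln} proves Theorem \ref{thm:lln}. The two results on random graphs which we quote are stated in Appendix \ref{app:irg}.
\end{enumerate}

\subsection{Literature Review}

Coagulation on general spaces was introduced by Norris \cite{N00}, who had earlier given an example of non-uniqueness, for a kernel which is not bilinear \cite{N99}. Andreis, Iyer and Magnanini \cite{AIM} extended the uniqueness theorem for the Flory equation in \cite{HP}, and the convergence of the empirical measure, to `eventually conservative' kernels. Up to their topological hypotheses this includes our bilinear systems, so the well-posedness of \eqref{Fl} should not be regarded as new. For finitely many types and monodisperse data, tree formulae and the gelation time appear in \cite{AKLP,KO,HKS}. Kryven and Magnanini \cite{KM} treat a related spatial model up to gelation.

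The Flory profile is the extinction probability of the branching process of Bollob\'as, Janson and Riordan \cite{BJR}. Lemma \ref{lem:crit} is a form of their Theorem 6.1. The Flory slope in \eqref{eq:slope} is that of their Theorem 3.17, proved there under a boundedness condition on the kernel; they also treat rank one separately. The series for second moments in Lemma \ref{lem:tree} is of the kind used for the susceptibility by Janson and Riordan \cite{JR}.

Much less is known about \eqref{Sm} after gelation. For the multiplicative kernel, uniqueness is due to Kokholm \cite{Kok} for monodisperse data, and to Normand and Zambotti \cite{NZ} in general; see also R\'ath \cite{Rath}. The paper \cite{NZ} also covers a rank one model with arms. It allows certain infinite measures and infinite first moments, which we do not treat. Hydrodynamic limits for the multiplicative kernel were obtained by R\'ath \cite{Rath} and by Merle and Normand \cite{MN}, for mean-field versions of Aldous's frozen percolation \cite{Ald}; see also \cite{FL}.

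The work closest to ours is that of Yeo \cite{Yeo}. He starts frozen percolation from a random graph with finitely many types, adds edges at a \emph{constant} rate, and shows that the surviving types follow a critical flow driven by a Perron--Frobenius eigenvector. Items 3 and 4 have this structure, which also occurs for forest fires \cite{CRY}. Uniqueness in \cite{Yeo} is deduced from the scalar theorem of \cite{NZ}, a reduction which depends on the rate being constant. Type-dependent rates, which lead to bilinear kernels, are proposed there as a further problem. Theorems \ref{thm:main} and \ref{thm:lln} give the well-posedness for this problem, and its hydrodynamic limit under threshold freezing. We know of no earlier proof of post-gelation uniqueness for \eqref{Sm} with general bilinear kernels of rank two or more.

\section{Reduction to a Fixed-Point Problem}\label{sec:profiles}

In this section we assume only (A1.). Let $P_t$ be the Markov semigroup generated by $\mathcal J$. It is well defined because $\varphi$ is preserved and $\oJ$ is bounded on $S_\xi$, and it preserves every additive function. Define
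\[
\nu^1_t=\mu_0P_t;\qquad\nu^n_t=\sum_{i+j=n}\int_0^tQ(\nu^i_u,\nu^j_u)P_{t-u}\,du;\qquad\nu_t=\sum_{n\ge1}\nu^n_t .
\]
By induction on the partial sums, $\nu$ is the minimal nonnegative solution of
\begin{equation}\label{eq:mild}
\nu_t=\mu_0P_t+\int_0^tQ(\nu_u,\nu_u)P_{t-u}\,du .
\end{equation}
Our aim is the following correspondence.

\begin{lem}\label{lem:corr}
On any interval $[0,t_*)$, the solutions of \eqref{Sm}, respectively \eqref{Fl}, are exactly the measures $\mu_t=e^{-b_t}\nu_t$ arising from the profiles $w$ of that equation. We have $\la f,\mu_t\ra=\la fw_t\ra$ for every additive $f$ which is nonnegative or $\mu_0$-integrable. For every profile and every $x$, the map $t\mapsto w_t(x)$ is continuous.
\end{lem}

We need two facts about the equation
\begin{equation}\label{eq:fp}
w=\exp(-b+tTw)
\end{equation}
for a given $b:S\to[0,\infty)$. Iteration from $0$ produces its minimal $[0,\infty]$-valued solution.

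\begin{lem}\label{lem:tree}
Let $b\ge0$ be additive, let $\mu=e^{-b}\nu_t$, and let $w$ be the minimal solution of \eqref{eq:fp}. Then $\mu(S)\le\la w\ra$ and, for nonnegative additive $f,f'$,
\begin{equation}\label{eq:moments}
\la f,\mu\ra=\la fw\ra;\qquad\la ff',\mu\ra=\sum_{l\ge0}t^l(f,T_w^lf')_w .
\end{equation}
Each identity extends to signed additive $f$ if its right-hand side is finite with $|f|$ in place of $f$.
\end{lem}

\begin{proof}
Let $\tau(x_1,\dots,x_n)$ be the sum, over trees on $\{1,\dots,n\}$, of the product of $\oK(x_i,x_j)$ over the edges. We claim that for every finite vector $\mathbf f$ of additive functions and every measurable $F\ge0$,
\begin{equation}\label{eq:trees}
\la F(\mathbf f),\nu^n_t\ra=\frac{t^{n-1}}{n!}\int_{S^n}F\Big(\sum_i\mathbf f(x_i)\Big)\tau(x_1,\dots,x_n)\,\mu_0^{\otimes n}(dx).
\end{equation}
Integrating out leaves one at a time, \eqref{eq:trees} and (A1.) give $\nu_t^n(S_\xi)<\infty$, which justifies Fubini's theorem in the induction.

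The case $n=1$ is clear. For $n\ge2$, the left-hand side is
\[
\frac12\sum_{i+j=n}\int_0^t\int_{S^2}F(\mathbf f(x)+\mathbf f(y))\oK(x,y)\,\nu^i_u(dx)\nu^j_u(dy)\,du .
\]
Apply the induction hypothesis in $x$, adjoining $\oK(\cdot,y)$ to $\mathbf f$, and then in $y$, adjoining $\oK(x_1,\cdot),\dots,\oK(x_i,\cdot)$. After integrating in $u$ and symmetrising, we obtain \eqref{eq:trees} with $\tau$ replaced by
\[
\frac1{2(n-1)}\sum_{\emptyset\ne I\subsetneq\{1,\dots,n\}}\tau(x_I)\,\tau(x_{I^\mathrm c})\sum_{i\in I,\,j\notin I}\oK(x_i,x_j).
\]
This equals $\tau$, because each tree is counted once for each of its $2(n-1)$ oriented edges.

Now give each edge the weight $t\oK$ and each vertex the weight $e^{-b}$. The total weight of trees rooted at $x_1$ is
\[
W(x_1)=\sum_{n\ge1}\frac{t^{n-1}}{(n-1)!}\int\tau(x_1,\dots,x_n)\prod_{i=1}^ne^{-b(x_i)}\,\mu_0(dx_2)\cdots\mu_0(dx_n).
\]
A rooted tree consists of a root joined to a set of rooted trees. By the exponential formula, the weight of trees of height less than $j$ is therefore the $j$th iterate of \eqref{eq:fp} from $0$. Hence $W=w$. By \eqref{eq:trees}, $\mu(S)\le\la W\ra$, and $\la f,\mu\ra$ is a sum over trees with one marked vertex, which equals $\la fW\ra$. Likewise $\la ff',\mu\ra$ is a sum over trees with two marked vertices. Such a tree is a path of length $l\ge0$ with a rooted tree at each vertex, and this gives the series in \eqref{eq:moments}. For signed $f$, all these sums converge absolutely under the stated condition.
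\end{proof}

\begin{lem}\label{lem:crit}
Let $t>0$, and let $w:S\to(0,1]$ solve \eqref{eq:fp}. Then $w$ is the minimal solution if and only if $t\,r(w)\le1$.
\end{lem}

\begin{proof}
The solutions below $w$ are the functions $w(1-\rho)$ with $0\le\rho<1$ and $\rho=1-\exp(-tT_w\rho)$. If such a $\rho$ is not identically zero, then $\{\rho>0\}$ has positive measure, and on this set $tT_w\rho=-\log(1-\rho)>\rho$. Hence $t\,r(w)>1$.

Conversely, suppose $t\,r(w)>1$. For large $L$, the operator $T'_w$ with kernel $\oK\wedge L$ has norm $r'>1/t$. By Theorem \ref{thm:perron} it has a nonzero eigenfunction $f\ge0$ with eigenvalue $r'$. We take the version with $f=T'_wf/r'$ everywhere, which is bounded. For small $\epsilon>0$,
\[
\epsilon f\le1-\exp(-tr'\epsilon f)\le1-\exp(-tT_w(\epsilon f)).
\]
The iterates starting from $\epsilon f$ therefore increase to a nonzero solution $\rho$.
\end{proof}

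\begin{proof}[Proof of Lemma \ref{lem:corr}]
Let $(\mu_t)$ solve either equation, so that $\oK\mu_t\le\kappa_t$. For additive $f\ge0$, the test function $F=(f\wedge\xi)1_{S_\xi}$ satisfies $\mathcal JF=0$, and $F\le F(x)+F(y)$ holds $K(x,y,\cdot)$-a.e. Thus $\la F,\mu_t\ra$ is non-increasing, and letting $\xi\to\infty$, so is $\la f,\mu_t\ra$. Taking $f=\oK(x,\cdot)$, we see that $\oK\mu_t$ is non-increasing and $\kappa_t\le s$. By Fubini's theorem, $b_t=\int_0^t\kappa_u\,du$ is additive.

On $S_\xi$, equation \eqref{eq:E} is an identity between finite measures, and $\kappa_u,\oJ$ are bounded. We may therefore use the time-dependent test function $e^{b_u}P_{t-u}f$. Since $b_u$ is additive, this shows that $e^{b_t}\mu_t$ solves \eqref{eq:mild}. Hence $\mu'_t:=e^{-b_t}\nu_t\le\mu_t$. Reversing the calculation, $\mu'$ solves \eqref{eq:E} with the same $\kappa$. For $\Delta_t=\mu_t-\mu_t'\ge0$ we obtain
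\[
\Delta_t(S_\xi)=\int_0^t\Big\{Q(\Delta_u,\mu_u+\mu'_u)(S_\xi)-\la\kappa_u1_{S_\xi},\Delta_u\ra\Big\}du
\le\int_0^t\la(\oK\mu_u-\kappa_u)1_{S_\xi},\Delta_u\ra\,du\le0 .
\]
So $\mu_t=e^{-b_t}\nu_t$. Let $w_t$ be the minimal solution of \eqref{eq:fp} with $b=b_t$. By Lemma \ref{lem:tree}, $Tw_t=\oK\mu_t$. Therefore $-\log w_t=\int_0^t(\kappa_u-\oK\mu_t)\,du$, which lies in $[0,ts]$ and is non-decreasing in $t$. By Lemma \ref{lem:crit}, $w$ is a profile.

Conversely, let $w$ be a profile and put $\mu_t=e^{-b_t}\nu_t$. Each $w_t$ is minimal by Lemma \ref{lem:crit}. Lemma \ref{lem:tree} then gives $\mu_t(S)\le\mu_0(S)$, the formula for $\la f,\mu_t\ra$, and $\oK\mu_t=Tw_t\le s$. Since $\nu$ solves \eqref{eq:mild}, $\mu$ solves \eqref{eq:E} with $\kappa_t=Tw_t$, respectively $\kappa_t=s$, as required.

Finally, fix $t>0$. By dominated convergence, the one-sided limits $w_{t+}\le w_t\le w_{t-}$ both solve \eqref{eq:fp} with $b=b_t$. For $u<t$ we have $u\,r(w_{t-})\le u\,r(w_u)\le1$, so $t\,r(w_{t-})\le1$. Thus $w_{t-}$ is minimal, and all three functions agree. Continuity at $0$ follows from $w_t\ge e^{-ts}$.
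\end{proof}

\section{Well-Posedness of the Limiting Equations}\label{sec:wp}

By Lemma \ref{lem:corr}, we must show that each equation has exactly one profile. For \eqref{Fl}, Lemma \ref{lem:crit} forces $w_t$ to be the minimal solution of $w=\exp(-tT(1-w))$. The iterates from $0$ lie in $[0,1]$ and are non-increasing in $t$, so this minimal solution is indeed a profile. We now turn to \eqref{Sm}, for which the equation in \eqref{eq:P} reads
\begin{equation}\label{eq:PS}
-\log w_t=\int_0^tT(w_u-w_t)\,du .
\end{equation}

\subsection{Existence}

\begin{lem}\label{lem:exist}
Under (A1.), equation \eqref{Sm} has a profile on $[0,\infty)$.
\end{lem}

\begin{proof}
We remove the gel at the multiples of $\delta>0$. Let $w^{(0)}=1$, and let $w^{(j)}$ be the minimal solution of
\[
w=\exp\Big(-\delta\sum_{i<j}Tw^{(i)}+j\delta\,Tw\Big).
\]
The function $w^{(j-1)}$ also solves this equation. Hence $0<w^{(j)}\le w^{(j-1)}$, and $j\delta\,r(w^{(j)})\le1$ by Lemma \ref{lem:crit}. The step function $w^\delta_t=w^{(\lfloor t/\delta\rfloor)}$ satisfies \eqref{eq:PS} exactly.

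Choose a sequence $\delta\to0$ along which $w^\delta_q$ has a weak limit $v_q$ in $L^2(\mu_0)$ for every rational $q\ge0$. For all but countably many $t$, the monotone function $q\mapsto\la v_q\ra$ has no jump at $t$. Every weak limit point of $w^\delta_t$ lies between $v_{q'}$ and $v_q$ whenever $q<t<q'$, so $w^\delta_t$ converges weakly for such $t$. A further extraction gives weak convergence for all $t$.

Since $0\le w^\delta_t\le1$ and $\oK(x,\cdot)\in L^1(\mu_0)$, it follows that $Tw^\delta_t(x)$ converges for every $t$ and $x$. By \eqref{eq:PS}, $w^\delta_t(x)$ then converges for every $t$ and $x$. The limit $w_t\ge e^{-ts}$ is non-increasing in $t$ and satisfies \eqref{eq:PS}. Lower semicontinuity of $r$ gives $t\,r(w_t)\le1$.
\end{proof}

\subsection{Uniqueness}

\begin{lem}\label{lem:unique}
If $\la s\ra<\infty$, then \eqref{Sm} has at most one profile on any interval $[0,t_*)$.
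\end{lem}

We will construct a distance between two profiles which is $o(t)$ as $t\downarrow0$, and whose ratio to $t$ cannot increase. This is the pattern of Nagumo's uniqueness criterion \cite{Nag}. We have no control on the time derivatives of the profiles, only on their signs, so the distance has to be monotone in both profiles. The next lemma provides a suitable integrand.

For $\beta\in\RR$ and $p,q>0$, define
\[
\eta=\log\frac pq;\qquad a=\beta+\eta;\qquad\sigma=2\sinh\frac\eta2;\qquad
\theta=\begin{cases}\sigma/\eta&\text{if }a\eta>0,\\1&\text{otherwise},\end{cases}
\]
and set
\begin{equation}\label{eq:H}
H(\beta,p,q)=(p\wedge q)(\theta a-\sigma)^2;\qquad U=p\,a_+^2+q\,a_-^2;\qquad V=\frac{(p-q)^2}{p\vee q}.
\end{equation}

\begin{lem}\label{lem:H}
The function $H$ is continuous, and locally Lipschitz in $\beta$. It has the following properties.
\begin{enumerate}[label=\roman*).]
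\item For fixed $\beta$, it is non-decreasing in $p$ and in $q$.
\item $a\,\partial_\beta H-H\le U-V$, where $a\,\partial_\beta H$ is read as $0$ when $a=0$.
\item $(p\wedge q)\beta^2\le H\le2(U+V)$.
\end{enumerate}
\end{lem}

\begin{proof}
The product $\theta a$ is continuous, and is piecewise linear in $\beta$ with its only possible kink at $a=0$. This gives the regularity. The functions $H,U,V$ and $a\,\partial_\beta H$ are invariant under $(\beta,p,q)\mapsto(-\beta,q,p)$, so we may assume $p\ge q$, that is, $\eta\ge0$.

For i), by continuity it suffices to consider the two open regions where $\eta>0$ and $a\ne0$. If $a>0$, then $\theta a-\sigma=\theta\beta$, so
\begin{equation}\label{eq:Hplus}
H=q\theta^2\beta^2;\qquad q\theta^2=q\left(\frac{\sinh(\eta/2)}{\eta/2}\right)^2=p\left(\frac{1-e^{-\eta}}\eta\right)^2 .
\end{equation}
The first bracket increases with $\eta$, so $H$ is non-decreasing in $p$. The second decreases with $\eta$, so $H$ is non-decreasing in $q$. If $a<0$, then $\sqrt H=\sqrt q\,(\sigma-\eta-\beta)$, and
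\[
p\,\partial_p\sqrt H=\sqrt q\left(\cosh\frac\eta2-1\right)\ge0;\qquad
q\,\partial_q\sqrt H=\sqrt q\left(1-e^{-\eta/2}-\frac a2\right)\ge0 .
\]

For ii), we compute
\[
a\,\partial_\beta H-H=q(\theta a-\sigma)(\theta a+\sigma)=q\theta^2a^2-q\sigma^2 .
\]
Here $q\sigma^2=(p-q)^2/p=V$. Moreover $q\theta^2a^2\le U$, since $\theta=1$ if $a\le0$, and $q\theta^2\le p$ by \eqref{eq:Hplus} if $a>0$.

These two facts also give the upper bound in iii). If $a\eta>0$, the lower bound follows from \eqref{eq:Hplus} and $\theta\ge1$. Otherwise $|a-\sigma|=|a|+|\sigma|\ge|a|+|\eta|\ge|\beta|$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:unique}]
Let $w,\widetilde w$ be profiles, and put
\[
\beta_t=\int_0^tT(w_u-\widetilde w_u)\,du .
\]
By Lemma \ref{lem:corr} and dominated convergence, $t\mapsto\beta_t(x)$ is continuously differentiable for each $x$. Write $a_t,H_t,U_t,V_t$ for the quantities above, evaluated at $(\beta_t,w_t,\widetilde w_t)$. They are functions on $S$, continuous in $t$. Subtracting the two equations \eqref{eq:PS} gives
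\begin{equation}\label{eq:a}
a_t=\beta_t+\log(w_t/\widetilde w_t)=tT(w_t-\widetilde w_t)=t\,\partial_t\beta_t .
\end{equation}

\paragraph{1. Use of subcriticality.} Since $\oK\ge0$, we have $(a_t)_+\le tT_{w_t}\big((w_t-\widetilde w_t)_+/w_t\big)$. The condition $t\,r(w_t)\le1$ therefore gives
\[
\la w_t(a_t)_+^2\ra\le\left\la\frac{(w_t-\widetilde w_t)_+^2}{w_t}\right\ra .
\]
Adding the same inequality with the two profiles exchanged, we find
\begin{equation}\label{eq:UV}
\la U_t\ra\le\la V_t\ra\le\mu_0(S).
\end{equation}

\paragraph{2. Monotonicity of $\la H_t\ra/t$.} Fix $x$ and $t>0$. Both profiles are non-increasing, so Lemma \ref{lem:H} i) gives $H_{t+\delta}\le H(\beta_{t+\delta},w_t,\widetilde w_t)$ for $\delta>0$. By \eqref{eq:a}, the right-hand side has derivative $t^{-1}a_t\,\partial_\beta H$ at $\delta=0$. This includes the case $a_t=0$, since then $\partial_t\beta_t=0$ and $H$ is locally Lipschitz in $\beta$. By Lemma \ref{lem:H} ii), the upper right Dini derivative satisfies
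\[
D^+\left(\frac{H_t}t\right)\le\frac{U_t-V_t}{t^2}.
\]
Both $H_t/t$ and the right-hand side are continuous, so we may integrate over $[\epsilon,t]$. Integrating also against $\mu_0$, and using \eqref{eq:UV},
\begin{equation}\label{eq:mono}
\frac{\la H_t\ra}t\le\frac{\la H_\epsilon\ra}\epsilon,\qquad0<\epsilon<t .
\end{equation}

\paragraph{3. Behaviour at time zero.} Both $w_\epsilon$ and $\widetilde w_\epsilon$ lie in $[e^{-\epsilon s},1]$, so $V_\epsilon\le(1-e^{-\epsilon s})^2\le\epsilon s\,(1\wedge\epsilon s)$. By Lemma \ref{lem:H} iii), \eqref{eq:UV} and dominated convergence,
\[
\frac{\la H_\epsilon\ra}\epsilon\le\frac{4\la V_\epsilon\ra}{\epsilon}\le4\la s\,(1\wedge\epsilon s)\ra\to0\qquad\text{as }\epsilon\downarrow0 .
\]
Hence $\la H_t\ra=0$ by \eqref{eq:mono}, and so $\beta_t=0$ a.e.\ for each $t$. By continuity, for a.e.\ $x$ we have $\beta_t(x)=0$ for all $t$, and then \eqref{eq:a} gives $w_t(x)=\widetilde w_t(x)$. Equation \eqref{eq:PS} extends this equality to every $x$.
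\end{proof}

\subsection{The Gelation Time}

We first record what finite rank provides.

\begin{lem}\label{lem:rank}
If the system has finite rank and $s$ is finite, then $\la s\ra<\infty$ and $\oK(x,y)\le Cs(x)s(y)$ a.e.
\end{lem}

\begin{proof}
Let $E\subset\RR^d$ be the smallest subspace containing $\pi(x)$ for a.e.\ $x$, and put $|v|_*=\la|v\cdot A\pi|\ra$. Since $\oK\ge0$, we have $|\pi(x)|_*=s(x)<\infty$. Thus $|\cdot|_*$ is a finite seminorm on $E$. By minimality of $E$, its kernel is
\[
E_0=\{v\in E: v\cdot Av'=0\text{ for all }v'\in E\}.
\]
So $A$ defines a bilinear form on the finite-dimensional normed space $E/E_0$, whence $|v\cdot Av'|\le C|v|_*|v'|_*$ on $E$. This is the bound on $\oK$. If $(v_i)$ is a basis of $E$, the seminorm $\sum_i|v_i\cdot Av|$ also has kernel $E_0$, and so dominates a positive multiple of $|v|_*$. Taking $v=\pi(x)$ and integrating, $\la s\ra\le C'\sum_i|v_i|_*<\infty$.
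\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}: well-posedness and items 1, 2]
Well-posedness and item 2 follow from Lemmas \ref{lem:corr}, \ref{lem:exist} and \ref{lem:unique}, together with the discussion of \eqref{Fl} at the start of this section.

For either equation, $w_t=1$ satisfies \eqref{eq:P} exactly when $t\|T\|\le1$. By uniqueness and continuity, $w_t=1$ and $b_t=ts$ for $t\le\tg$. For $t>\tg$, the set $\{w_t<1\}$ has positive measure. It lies in $\{s>0\}$ because $w_t\ge e^{-ts}$, so $g_t(s)>0$.

If $T$ is bounded, then $s=T1\in L^2(\mu_0)$. Conversely, if $s\in L^2(\mu_0)$ and $\oK(x,y)\le Cs(x)s(y)$, as in finite rank, then $T$ is Hilbert--Schmidt. Finally, if $\pi\in L^2(\mu_0)$, then $T=\Pi^*A\Pi$ with $\Pi f=\la\pi f\ra$. This self-adjoint operator has the same nonzero spectrum as $A\Pi\Pi^*=A\la\pi\pi^\top\ra$.
\end{proof}

\section{An Example of Non-Uniqueness}\label{sec:counter}

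We arrange the types in levels, so that each level drives the one below into the gel unless it has first been driven there by the one above. As in Norris's example \cite{N99}, truncating at even or at odd levels then leads to different limits.

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $D=200$. The types are the pairs $(n,i)$ with $n\ge1$ and $1\le i\le D$; we call $n$ the level. Let $\mu_0$ give mass $2^{-n}/D$ to the singleton $(n,i)$, and let $k$ be the symmetric function with
\[
k\big((n+1,i),(n,j)\big)=2^{Dn+i}
\]
which vanishes between non-adjacent levels. Then $s\le2^{D(n+1)}$ on level $n$. So (A1.) holds with $\varphi=s$, and $\la s^\gamma\ra<\infty$ for $0<\gamma<1/D$.

For a profile $w$, put
\[
m_n(t)=\frac{2^{-n}}D\sum_jw_t(n,j);\qquad y_n(t)=2^{Dn}\int_0^t(m_n(u)-m_n(t))\,du .
\]
These functions are continuous and monotone, with $dy_n=-2^{Dn}t\,dm_n$. Equation \eqref{eq:PS} gives
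\begin{equation}\label{eq:c1}
-\log w_t(n+1,i)\le2^iy_n(t)+y_{n+2}(t).
\end{equation}
Testing the bound $t\,r(w_t)\le1$ with the indicators of level $n$ and of the type $(n+1,i)$ gives
\begin{equation}\label{eq:c2}
t\,2^{Dn+i}\big(m_n(t)\,2^{-n-1}D^{-1}w_t(n+1,i)\big)^{1/2}\le1 .
\end{equation}

We claim that if $y_{n+2}\le1$ at all times, then $y_n\le1$ at all times. While $y_n\in[2^{-i},2^{1-i}]$, inequality \eqref{eq:c1} gives $w_t(n+1,i)\ge e^{-3}$. On this time interval, \eqref{eq:c2} therefore gives
\[
2^i\,dy_n\le-\big(e^3D\,2^{n+1}\big)^{1/2}\,\frac{dm_n}{\sqrt{m_n}} .
\]
If $y_n$ reaches $1$, it crosses each of these $D$ intervals, and each crossing contributes $1$ to the integral of the left-hand side. As $m_n(0)=2^{-n}$, we would have $D\le2(2e^3D)^{1/2}$, that is, $D\le8e^3<161$. This proves the claim.

Now set $k$ to zero whenever either level exceeds $N$, and let $w^N$ be a profile for this truncated system, given by Lemma \ref{lem:exist}. Then $y_{N+1}=0$, and (\ref{eq:c1}, \ref{eq:c2}) hold for $n<N$. By the claim, $y_n\le1$ for all $n<N$ with $N-n$ odd.

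By Helly's theorem, $w_t^N(n,i)$ converges for all $t,n,i$ along a sequence of even $N$, and also along a sequence of odd $N$. Each type interacts with finitely many others, so \eqref{eq:PS} passes to the limit. The bound $t\,r(w_t)\le1$ does so by Fatou's lemma in \eqref{eq:r}. Extending the limits to all of $S$ by \eqref{eq:PS}, we obtain two profiles for $k$. One has $y_n\le1$ for all odd $n$, and the other for all even $n$.

If they agreed, \eqref{eq:c1} would bound $w_t$ away from $0$ on levels $2$ and $3$, uniformly in time. This contradicts \eqref{eq:c2} for $n=2$ and large $t$. The number of constituents of a given type is an additive function, so by Lemma \ref{lem:corr} the two solutions are distinct.
\end{proof}

\section{Behaviour of the Second Moments}\label{sec:moments}

In this section and the next two, we assume (A1.)--(A3.), and let $w$ be the profile of either equation. We first collect the spectral facts we need, and then prove item 3.

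\subsection{Linearisation}

Write $r_t=r(w_t)$ and $h_t=-\log w_t$. Then $h_t=T\ell_t$, where
\[
\ell_t=\int_0^t(w_u-w_t)\,du\quad\text{for \eqref{Sm}};\qquad\ell_t=t(1-w_t)\quad\text{for \eqref{Fl}}.
\]
By irreducibility and (A2.), $s>0$ a.e. Let $X$ be the Banach space with norm $\|h\|_X=\operatorname{ess\,sup}|h|/s$. Then
\begin{equation}\label{eq:X}
\|Tf\|_X\le C\la s|f|\ra;\qquad f>0\text{ a.e.}\ \Longrightarrow\ Tf\ge cs\text{ a.e., for some }c>0 .
\end{equation}
The first statement is immediate from (A3.). For the second, choose $\delta>0$ with $C\la s1_{f<\delta}\ra\le\frac12$; then $Tf\ge\delta(s-T1_{f<\delta})\ge\delta s/2$.

\begin{lem}\label{lem:spec}
\begin{enumerate}[label=\roman*).]
\item If $t>\tg$, then $w_t\le e^{-cs}$ a.e., for some $c=c(t)>0$.
\item For $t>0$, the eigenfunction $\psi_t$ is well defined, and $\psi_t/s$ is essentially bounded away from $0$ and $\infty$. The maps $t\mapsto r_t\in\RR$ and $t\mapsto h_t,\psi_t\in X$ are continuous on $(0,\infty)$.
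\item If $t>0$ and $tr_t<1$, then $I-tT_{w_t}$ is invertible on $X$.
\item Suppose $tr_t=1$, and let $d_j\in X\setminus\{0\}$ satisfy $\|d_j-tT_{w_t}d_j\|_X=o(\|d_j\|_X)$. Then $\|d_j-\alpha_j\psi_t\|_X=o(\|d_j\|_X)$ for some real $\alpha_j$.
\end{enumerate}
\end{lem}

\begin{proof}
For i), let $B=\{w_t=1\}$. We have $T\ell_t=0$ on $B$, and $\ell_t>0$ on $B^\mathrm c$ by continuity of $w$. So $\oK=0$ a.e.\ on $B\times B^\mathrm c$. Since $\mu_0(B^\mathrm c)>0$, irreducibility gives $w_t<1$ a.e. Now apply \eqref{eq:X} to $\ell_t$.

For ii), near any $t>0$ we have $w_u\le w^*$ for a function $w^*$ with $\la s^2w^*\ra<\infty$. Indeed, we take $w^*=e^{-cs}$ if $t>\tg$. If $t\le\tg$, then $T$ is bounded, so $s\in L^2(\mu_0)$ and we take $w^*=1$. Let $M_t$ be the operator on $L^2(\mu_0)$ with kernel $\sqrt{w_t(x)}\,\oK(x,y)\sqrt{w_t(y)}$, which is unitarily equivalent to $T_{w_t}$. By dominated convergence, $M_t$ is continuous in Hilbert--Schmidt norm. By Theorem \ref{thm:perron}, $r_t$ is a simple isolated eigenvalue with a positive eigenfunction. Hence $r_t$ and $\sqrt{w_t}\psi_t\in L^2(\mu_0)$ are continuous in $t$, as is $s\sqrt{w_t}\in L^2(\mu_0)$. The remaining assertions follow by applying \eqref{eq:X} to $\psi_t=r_t^{-1}T(w_t\psi_t)$ and to $h_t=T\ell_t$.

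The inclusion $X\subset L^2(w_t\mu_0)$ and the map $T_{w_t}:L^2(w_t\mu_0)\to X$ are both bounded. So iii) follows from the identity $(I-tT_{w_t})^{-1}=I+tT_{w_t}(I-tT_{w_t})^{-1}$.

For iv), write $d_j=\alpha_j\psi_t+e_j$ with $(e_j,\psi_t)_{w_t}=0$. The operator $I-tT_{w_t}$ has a bounded inverse on the orthogonal complement of $\psi_t$, so $e_j=o(\|d_j\|_X)$ in $L^2(w_t\mu_0)$. The identity $e_j=tT_{w_t}e_j+(d_j-tT_{w_t}d_j)$ gives the same estimate in $X$.
\end{proof}

Fix $t>0$, let $u\to t$, and put $d=h_u-h_t$ and $\epsilon=\|d\|_X\to0$. By the mean value theorem, $|w_t-w_u-w_td|\le\epsilon s|w_t-w_u|$. With $w^*$ as above, dominated convergence gives
\begin{equation}\label{eq:lin}
T(w_t-w_u)=T_{w_t}d+o(\epsilon)\ \text{ in }X;\qquad\la f(w_t-w_u)\ra=(f,d)_{w_t}+o(\epsilon)\ \text{ if }\la|f|sw^*\ra<\infty .
\end{equation}
For \eqref{Sm}, $\ell_u-\ell_t$ lies between $u(w_t-w_u)$ and $t(w_t-w_u)$. For \eqref{Fl}, it equals $u(w_t-w_u)+(u-t)(1-w_t)$. Applying $T$, we obtain the following expansions in $X$:
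\begin{align}
d-tT_{w_t}d&=o(\epsilon)&&\text{for \eqref{Sm}};\label{eq:linS}\\
d-tT_{w_t}d&=(u-t)T(1-w_t)+o(\epsilon)&&\text{for \eqref{Fl}}.\label{eq:linF}
\end{align}

\subsection{Criticality After Gelation}

\begin{lem}\label{lem:soc}
Let $t>\tg$. Then $tr_t=1$ for \eqref{Sm}, and $tr_t<1$ for \eqref{Fl}.
\end{lem}

\begin{proof}
For \eqref{Sm}, let $t_0\le t$ be the first time at which $h_{t_0}=h_t$ in $X$. As $h_t\ne0$, we have $t_0>\tg$. Apply \eqref{eq:linS} at $t_0$, with $u\uparrow t_0$, so that $d\ne0$. It shows that $I-t_0T_{w_{t_0}}$ is not invertible on $X$. By Lemma \ref{lem:spec} iii), $1\le t_0r_{t_0}=t_0r_t\le tr_t\le1$.

For \eqref{Fl}, the symmetry of $\oK$ gives
\[
\la\psi_tw_th_t\ra=t\la\psi_tw_t\,T(1-w_t)\ra=tr_t\la\psi_t(1-w_t)\ra .
\]
These integrals are finite because $\psi_t\in X\subset L^1(\mu_0)$. Since $w_t<1$ a.e., we have $w_th_t<1-w_t$ a.e., and so $tr_t<1$.
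\end{proof}

\begin{proof}[Proof of item 3 of Theorem \ref{thm:main}]
Let each of $f,f'$ be either $s$ or a nonnegative additive function in $L^2(\mu_0)$. Where $tr_t<1$, formula \eqref{eq:moments} becomes
\[
\la ff',\mu_t\ra=\big\la\sqrt{w_t}f\,(I-tM_t)^{-1}(\sqrt{w_t}f')\big\ra,
\]
which is finite and continuous in $t$. On $[0,\tg)$ it is a power series in $t$ with nonnegative coefficients.

If $tr_t=1$, then $s\ge c\psi_t$ shows that every term of the series \eqref{eq:moments} for $\mathcal E(t)$ is at least $c^2$, so $\mathcal E(t)=\infty$. This includes $t=\tg$ when $\tg>0$. If $\tg=0$, then $T$ is unbounded, so $\mathcal E(0)=\la s^2\ra=\infty$ by (A3.). Fatou's lemma in \eqref{eq:moments} shows that $\mathcal E$ is lower semicontinuous, so $\mathcal E(t)\to\infty$ as $t\to\tg$. Lemma \ref{lem:soc} completes the proof.
\end{proof}

\begin{rmk}
In infinite rank, irreducibility alone does not give item 3; compare \cite{JR}. Take the free system with $k(v,v')=1/(v\vee v')$, started from singletons distributed uniformly on $(0,1]$. Here $\|T\|=4$ \cite[Section 16.1]{BJR}. The function $F(v)=2v^{-1/2}$ satisfies $F=1+\frac14TF$, so $\mathcal E(\tg)=\sum_l4^{-l}\la T^{l+2}1\ra\le16\la F\ra<\infty$.
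\end{rmk}

\section{Dynamics of the Gel}\label{sec:dynamics}

We now prove item 4. Fix $t>\tg$ and an additive $f\in L^1(\mu_0)$, and keep the notation $d,\epsilon$. Since $w^*=e^{-cs}$, every function $s^jw^*$ is bounded. In particular, \eqref{eq:lin} gives
\begin{equation}\label{eq:dg}
g_u(f)-g_t(f)=(f,d)_{w_t}+o(\epsilon).
\end{equation}

\paragraph{1. The Smoluchowski equation.} By Lemma \ref{lem:soc}, $r_u=1/u$, so $d\ne0$ for $u\ne t$. By \eqref{eq:linS} and Lemma \ref{lem:spec} iv), $d=\alpha\psi_t+o(\alpha)$ in $X$, for some $\alpha=\alpha(u)$. To find $\alpha$, we evaluate $\la w_u\psi_u\,T(w_t\psi_t)\ra$ using each eigenfunction in turn. This gives $t^{-1}\la w_u\psi_u\psi_t\ra=u^{-1}\la w_t\psi_u\psi_t\ra$, or equivalently
\[
(u-t)\la w_u\psi_u\psi_t\ra=t\la(w_t-w_u)\psi_u\psi_t\ra .
\]
By Lemma \ref{lem:spec} ii), $\psi_u/\psi_t\to1$ in $L^\infty(\mu_0)$. The left-hand side is therefore $(u-t)(1+o(1))$, and by \eqref{eq:lin} the right-hand side is $t\alpha\la\psi_t^3w_t\ra+o(\alpha)$. Hence $\alpha/(u-t)\to(t\la\psi_t^3w_t\ra)^{-1}$. Substituting into \eqref{eq:dg} gives the first formula in \eqref{eq:dyn}.

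\paragraph{2. The Flory equation.} Let $\gamma_t=T(1-w_t)=\oK(\mu_0-\mu_t)$, which is a nonnegative additive function. By \eqref{eq:linF}, Lemma \ref{lem:soc} and Lemma \ref{lem:spec} iii), we have $\epsilon=O(|u-t|)$ and
\[
\frac d{u-t}\to(I-tT_{w_t})^{-1}\gamma_t=\sum_{l\ge0}t^lT^l_{w_t}\gamma_t\qquad\text{in }X.
\]
By \eqref{eq:dg}, the derivative of $g_t(f)$ is $\sum_lt^l(f,T^l_{w_t}\gamma_t)_{w_t}$. This series remains finite with $|f|$ in place of $f$, so by Lemma \ref{lem:tree} it equals $\la f\gamma_t,\mu_t\ra$.\qed

\section{Behaviour Near the Critical Point}\label{sec:critical}

We complete the proof of Theorem \ref{thm:main} with item 5. Let $\tg>0$, so that $s\in L^2(\mu_0)$, and let $f\in L^2(\mu_0)$ be additive. Since $\psi$ is comparable to $s$, the integrals $\la\psi^3\ra$ and $\la s^3\ra$ are finite together. It therefore suffices to prove \eqref{eq:slope}.

\paragraph{1. The Smoluchowski equation.} As $t\downarrow\tg$, we have $\psi_t/\psi\to1$ in $L^\infty(\mu_0)$ and $w_t\uparrow1$. Hence $\la f\psi_tw_t\ra\to\la f\psi\ra$ and $\la\psi_t^3w_t\ra\to\la\psi^3\ra\in(0,\infty]$. The derivative \eqref{eq:dyn} thus converges to the first expression in \eqref{eq:slope}. By the mean value theorem, this is the right-derivative at $\tg$.

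\paragraph{2. The Flory equation.} Apply \eqref{eq:linF} at $t=\tg$, where $w_t=1$, with $u\downarrow\tg$. By Lemma \ref{lem:spec} iv), $h_u=\alpha\psi\,(1+o(1))$ with the error in $L^\infty(\mu_0)$, where $\alpha>0$ and $\alpha\to0$. Pairing $h_u=uT(1-w_u)$ with $\psi$ and rearranging,
\[
(u-\tg)\la\psi(1-w_u)\ra=\tg\la\psi\,(h_u-1+e^{-h_u})\ra .
\]
By \eqref{eq:lin}, the left-hand side is $(u-\tg)\alpha(1+o(1))$. The right-hand side, divided by $\alpha^2$, tends to $\frac12\tg\la\psi^3\ra$. This follows from dominated convergence if $\la\psi^3\ra<\infty$, and from Fatou's lemma otherwise. Hence $\alpha/(u-\tg)\to2/(\tg\la\psi^3\ra)$. Finally, $g_u(f)=\alpha\la f\psi\ra+o(\alpha)$ by \eqref{eq:lin}.\qed

\section{Convergence of the Stochastic Coagulants}\label{sec:lln}

In this section we prove Theorem \ref{thm:lln}. We follow the compactness method of \cite{N00}. Apart from uniqueness, the additional ingredient is that large surviving particles in the frozen coagulant carry negligible mass.

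By passing to subsequences and conditioning, we may assume that the initial particles are deterministic. Let $M=\sup_N\la\varphi,\mu^N_0\ra<\infty$, so that there are at most $MN$ initial particles. By (B2.), $\mu_0^N\to\mu_0$ weakly and $\varphi$ is uniformly integrable. Therefore
\begin{equation}\label{eq:omega}
\omega(\epsilon):=\sup_N\ \max_{|I|\le\epsilon N}\ \frac1N\sum_{i\in I}\varphi(x_i)\to0\qquad\text{as }\epsilon\downarrow0 .
\end{equation}
Note also that (B1.), applied to functions equal to $1$ on a large $S_\xi$, shows that $\oK$ and $\oJ$ are continuous.

Give each pair $\{i,j\}$ of initial particles an independent Poisson clock of rate $\oK(x_i,x_j)/N$. If it rings while $i$ and $j$ belong to distinct surviving particles $x,y$, merge these according to $K(x,y,\cdot)/\oK(x,y)$. By bilinearity, this mechanism and the internal jumps together realise either coagulant.

\begin{lem}\label{lem:meso}
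For the frozen coagulant with $\xi_N/N\to0$, and any $\tf<\infty$,
\[
\lim_{\xi\to\infty}\limsup_{N\to\infty}\ \EE\int_0^{\tf}\la\varphi1_{\varphi>\xi},\mu^N_t\ra\,dt=0 .
\]
\end{lem}

\begin{proof}
Fix $\epsilon>0$. For a set $I$ of indices, put $\Gamma(I)=N^{-2}\sum_{\{i,j\}\subset I}\oK(x_i,x_j)$. The number of rings inside $I$ up to time $\tf$ is Poisson with mean $N\tf\Gamma(I)$. By Chernoff's bound, the probability that some $I$ with $\Gamma(I)\le\delta$ contains at least $\epsilon N/2$ rings is at most
\[
2^{MN}(2e\tf\delta/\epsilon)^{\epsilon N/2}.
\]
Fix $\delta>0$ so small that this tends to $0$.

For an integer $L\ge2$, call a particle \emph{large} if $\pi_0\ge L$, and let $I_t$ be the set of indices in large surviving particles. A particle with $n\ge2$ constituents contains at least $n/2$ rings. So, with probability tending to $1$, every $t\le\tf$ with $|I_t|\ge\epsilon N$ has $\Gamma(I_t)>\delta$.

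Pairs lying in the same particle contribute at most $CM\omega(\xi_N/N)=o(1)$ to $\Gamma(I_t)$. For large $N$, mergers of two large particles therefore occur at rate at least $N\delta/2$ whenever $\Gamma(I_t)>\delta$. By induction, a large particle with $n$ constituents has at most $n/L-1$ such mergers in its history, so there are at most $MN/L$ of them in all. The expected time during which $\Gamma(I_t)>\delta$ is thus at most $2M/(L\delta)$.

Finally, particles with $\varphi>\xi$ which are not large contain at most $LMN/\xi$ indices. The upper limit in the statement is therefore at most
\[
\tf\,\omega(\epsilon+LM/\xi)+\frac{2M^2}{L\delta}.
\]
Let $\xi\to\infty$, then $L\to\infty$, and then $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lln}]
In both cases, let $\mu^N_t$ be the empirical measure of all surviving particles. Put $\chi_\xi=1\wedge(\xi+1-\varphi)_+\in C_c(S)$.

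\paragraph{1. Vague convergence.} Let $F\in C_c(S)$. For large $N$, no removed particle lies in its support. Then $\mu^N$ satisfies \eqref{eq:E} with test function $F$ and $\kappa_u=\oK\mu^N_u$, up to a martingale and a diagonal correction of order $1/N$. The jumps are $O(1/N)$ and occur at rate $O(N)$. So the drift is bounded, and the martingale tends to $0$ uniformly on $[0,\tf]$, in $L^2$. The set $\{\mu:\la\varphi,\mu\ra\le M\}$ is vaguely compact, so the processes $\mu^N$ are tight, with continuous limit points. By (B1.), the terms involving $Q$ and $\mathcal J$ pass to the limit. It remains to treat the loss term.

In case i), replace $\oK\mu^N_u$ by $\oK(\chi_\xi\mu^N_u)$. The loss term becomes vaguely continuous, at the cost of an error at most $C_F\la\varphi1_{\varphi>\xi},\mu^N_u\ra$. Letting $N\to\infty$ and then $\xi\to\infty$, Lemma \ref{lem:meso} shows that every limit point almost surely solves \eqref{Sm}.

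In case ii), bilinearity and the continuity of $\oK$ give $\oK\mu^N_u=\oK\mu^N_0$. By uniform integrability, this converges to $s$ uniformly on compact sets. Also $\oK\mu_u\le s$ in the limit, by lower semicontinuity. So every limit point solves \eqref{Fl}.

In both cases, the uniqueness in Theorem \ref{thm:main} now gives $\la F,\mu^N_t\ra\to\la F,\mu_t\ra$, locally uniformly in time, in probability. In case ii) the same holds for $\check\mu^N_t$. From now on, $\lambda^N_t$ denotes $\mu^N_t$ in case i) and $\check\mu^N_t$ in case ii).

\paragraph{2. Convergence of the mass.} We claim that $\la\pi_0,\lambda^N_t\ra\to\la\pi_0,\mu_t\ra=\la w_t\ra$, locally uniformly, in probability. These functions are non-increasing in $t$, the limit is continuous, and convergence holds at $t=0$. It therefore suffices to prove convergence in $L^1_\mathrm{loc}(dt)$, or at each fixed $t$.

In case i), convergence in $L^1_\mathrm{loc}(dt)$ follows from step 1 and Lemma \ref{lem:meso}. In case ii), the particles are the components of the graph of clocks which have rung. The hypotheses of Theorem \ref{thm:giant} hold for $k=t\oK$, by uniform integrability. Hence the largest component has size $N\la1-w_t\ra+o(N)$ in probability, as required.

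\paragraph{3. Unbounded test functions.} By \eqref{eq:omega},
\[
\la\varphi1_{\varphi>\xi+1},\lambda^N_t\ra\le\omega\big(\la\pi_0(1-\chi_\xi),\lambda^N_t\ra\big).
\]
By steps 1 and 2, the argument of $\omega$ converges locally uniformly, in probability, to $\la\pi_0(1-\chi_\xi),\mu_t\ra$. This is at most $\la\varphi(1-\chi_\xi),\mu_t\ra$, which is continuous in $t$ and decreases to $0$ as $\xi\to\infty$, locally uniformly by Dini's theorem. Applying step 1 to $f\chi_{\xi+1}$, we conclude that $\la f,\lambda^N_t\ra\to\la f,\mu_t\ra$ locally uniformly, in probability. This proves i).

\paragraph{4. Large times in case ii).} Fix $t_1>\tg$. The proof of Lemma \ref{lem:spec} i) uses only irreducibility to show that $w_{t_1}<1$ a.e. For $t\ge t_1$ we have $w_t\le\exp(-tT(1-w_{t_1}))=w_{t_1}^{t/t_1}$, so $w_t\to0$ a.e. For $t\ge\tf$,
\[
\la\varphi,\lambda^N_t\ra\le\omega(\la\pi_0,\lambda^N_{\tf}\ra);\qquad\la\varphi,\mu_t\ra\le\la\varphi w_{\tf}\ra .
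\]
By step 2, we can make both bounds arbitrarily small, with probability tending to $1$, by taking $\tf$ large. Together with step 3, this proves ii).
\end{proof}

\appendix

\section{Weak Formulation of the Equations}\label{app:weak}

We use a local notion of solution, following \cite{N00}. A family of nonnegative measures $(\mu_t)_{t<t_*}$ is a solution if the following hold.
\begin{enumerate}[label=\roman*).]
\item The map $t\mapsto\mu_t(B)$ is measurable for every measurable $B\subset S$.
\item For all $\xi$ and $t<t_*$, we have $\mu_t(S_\xi)<\infty$ and $\int_0^t\la(1+\oK\mu_u)1_{S_\xi},\mu_u\ra\,du<\infty$.
\item Equation \eqref{eq:E} holds for every bounded measurable $f$ which vanishes outside some $S_\xi$.
\item In the case of \eqref{Fl}, the rate of absorption by the gel is nonnegative: $\oK\mu_t\le s$.
\end{enumerate}
Under (B1.), both sides of \eqref{eq:E} define Radon measures, so it is equivalent to require iii) only for $f\in C_c(S)$, as in \cite{HP}.

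Condition iv) is also imposed in \cite{AIM}. It is redundant if, as in \cite{HP}, there is an additive $\pi_0:S\to\NN$. Indeed, if i)--iii) hold for \eqref{Fl}, then $e^{ts}\mu_t$ solves \eqref{eq:mild}, which determines its restrictions to the sets $\{\pi_0=n\}$ recursively. Hence $\mu_t=e^{-ts}\nu_t$, and this satisfies iv) by Lemma \ref{lem:corr}.

\section{Results on Inhomogeneous Random Graphs}\label{app:irg}

The first result is a form of Jentzsch's theorem \cite[Lemma 5.15]{BJR}.

\begin{theorem}\label{thm:perron}
Let $m$ be a finite measure, and let $k\ge0$ be a nonzero symmetric function in $L^2(m\otimes m)$. The integral operator with kernel $k$ is compact on $L^2(m)$, and its norm is an eigenvalue with a nonnegative eigenfunction. If $k$ is irreducible, this eigenvalue is simple and the eigenfunction is positive $m$-a.e.
\end{theorem}

The second is \cite[Theorem 3.1]{BJR}, in the variant of Remark 2.4 there, with the survival probability identified by \cite[Theorem 6.2]{BJR}. We use it only for Theorem \ref{thm:lln} ii).

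\begin{theorem}\label{thm:giant}
Let $m$ be a nonzero finite Borel measure on a separable metric space, and suppose that $N^{-1}\sum_i\delta_{x^N_i}\to m$ weakly. Let $k\ge0$ be symmetric, continuous, irreducible and in $L^1(m\otimes m)$. Join each pair $i\ne j$ independently with probability $1-\exp(-k(x^N_i,x^N_j)/N)$, and suppose that the expected number of edges, divided by $N$, converges to $\frac12\int k\,d(m\otimes m)$. Then the size of the largest component, divided by $N$, converges in probability to $\int\rho\,dm$, where $\rho$ is the maximal solution of
\[
\rho(x)=1-\exp\left(-\int k(x,y)\rho(y)m(dy)\right).
\]
\end{theorem}

\end{document}
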